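\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\numberwithin{equation}{section}

\newcommand \F{{\mathbb F}}
\newcommand \Z{{\mathbb Z}}
\newcommand \Irr{{\mathrm {Irr}}}
\newcommand \Sp{{\mathrm {Sp}}}
\newcommand \tr{{\mathrm {tr}}}
\newcommand \va{{\varepsilon}}

\begin{document}

\title[Monomial groups of odd order]{Weil representations and monomial groups of odd order: two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A finite group is an M-group if all of its irreducible characters are induced from linear characters of subgroups.
By means of Heisenberg groups and their Weil representations, we construct M-groups $G$ of odd order with the following two properties.
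First, $G$ has a Hall subgroup that is not an M-group, which answers the odd order case of a question of Dornhoff.
Second, an irreducible character of $G$ is induced from a nonlinear primitive character, which disproves the conjecture of Isaacs that
M-groups of odd order are super M-groups. One of our groups has order $3^{21}7^{49}19^{7}$. All subnormal subgroups of $G$ are shown to be M-groups.
\end{abstract}

\maketitle

\section{Introduction}

A character of a finite group is \emph{monomial} if it is induced from a linear character of a subgroup, and an \emph{M-group} is a group all of whose irreducible
characters are monomial. L.~Dornhoff \cite{Do} proved that a normal Hall subgroup of an M-group is an M-group, and asked whether this remains true for arbitrary
normal subgroups and for arbitrary Hall subgroups. Negative answers were given in \cite{D1} and \cite{vW} for normal subgroups, and in \cite{F} for Hall subgroups.
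These examples have even order.

For groups of odd order the results have gone the other way. A monomial irreducible character of prime power degree of such a group has monomial constituents on every
normal subgroup \cite{D2}. Normal subgroups of an M-group $G$ of odd order are M-groups when $G$ is nilpotent by supersolvable \cite{P}, and when $|G|$ has only
two prime divisors \cite{Lo, Le}. Moreover, the primitive characters of the Hall subgroups of an M-group of odd order are linear \cite{N}.

Recall that an irreducible character is \emph{primitive} if it is not induced from a proper subgroup. Every irreducible character is induced from a primitive one,
and $G$ is called a \emph{super M-group} if every primitive character of a subgroup of $G$ that induces irreducibly to $G$ is linear. I.~M.~Isaacs conjectured that
\begin{equation}
\label{conj}
\text{every M-group of odd order is a super M-group};
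\end{equation}
see \cite{I3}. This would imply that normal subgroups of M-groups of odd order are M-groups. To the best of our knowledge, both (\ref{conj})
and the odd order case of the question on Hall subgroups have remained open.

In this paper we settle these two problems in the negative. Given distinct odd primes $p$ and $q$ such that $q$ has even order $2n$ modulo $p$, we construct
a group $G$ of odd order for which the following hold (Theorem \ref{main}):
\begin{itemize}
\item $G$ is an M-group, and so is every subnormal subgroup of $G$;
\item the Hall $\{p,q\}$-subgroups of $G$ are not M-groups;
\item some irreducible character of $G$ is induced from a primitive character of degree $q^n$.
\end{itemize}
It can be arranged that $|G|$ has exactly three prime divisors, the least number for which the second property is possible. We do not settle the question on normal subgroups in odd order.
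Our groups show that it cannot be settled by way of (\ref{conj}).

Let us describe the construction. It uses the classical Heisenberg group approach to the Weil representation, as presented by Cruickshank, Guti\'errez Frez and Szechtman
in \cite[\S6 and \S7]{CGS}. There the Schr\"odinger representation is induced from a linear character attached to a maximal totally isotropic submodule, and the Weil representation is monomial
on the stabilizer of this submodule. At the other extreme, a group acting irreducibly on the symplectic space has a primitive Weil representation. The use of this dichotomy in the study of M-groups
goes back to Isaacs \cite{I1} and Dade \cite{D2}. In \S\ref{weil} we take a symplectic space $V$ over $\F_q$ on which a group of order $p$ acts irreducibly, and double it. One copy of $V$ gives
a primitive Weil character, while the two copies together give monomial characters only.

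We then build a group in which the first copy is normal and the second is a section that varies with the inertia group of a character. For $G$ to be an M-group,
the second copy must survive in every inertia group in which the group of order $p$ survives. This is enforced by a semilinear group, described in \S\ref{semi}, in which every vector is fixed
by a nontrivial element of order $q$ although a Sylow $q$-subgroup has a regular orbit. The phenomenon is familiar from the study, begun by It\^o \cite{It}, of solvable groups without
blocks of defect zero. The new step is to turn it into a statement about symplectic modules, by means of a wreath product and a fiber product. This is done in \S\ref{group},
and the M-property is verified in \S\ref{mono} and \S\ref{subn}.

The two counterexamples come from two ways of losing the second copy of $V$. In \S\ref{hall} we pass to a Hall subgroup, which contains only one Sylow $q$-subgroup of the semilinear group.
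In \S\ref{prim} we use a character whose inertia group has lost both the second copy and the group of order $p$, and we recover the latter, but not the former, in another inducing subgroup.
Numerical examples are given in \S\ref{exam}.

\section{Basic assumptions}\label{basic}

All groups are finite and all characters are complex. We write $\psi^G$ for an induced character, $S_x$ for the stabilizer of $x$ in a group $S$, and $S^{(p)}$ for the direct product of $p$ copies of $S$,
indexed by $\Z/p\Z$. We fix the following data throughout.

(A1) Distinct odd primes $p$ and $q$ such that the order of $q$ modulo $p$ is even, say $2n$.

(A2) A finite field $F_0$ of characteristic $p$ such that $q$ divides $|F_0|-1$, and an extension $F$ of $F_0$ of degree $q$.

Clearly (A2) can be satisfied for any $p$ and $q$ as in (A1). Besides the Clifford correspondence \cite[Theorem 6.11]{I2}, we require two standard results.

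\begin{lemma}\label{little} (\cite[\S8.2]{S}) Let $A$ be an abelian group acted upon by a group $S$. For $\lambda\in\Irr(A)$ and $\tau\in\Irr(S_\lambda)$, let
$\lambda\tau$ be the character $as\mapsto\lambda(a)\tau(s)$ of $A\rtimes S_\lambda$. Then $\lambda\tau$ induces irreducibly to $A\rtimes S$, and all irreducible characters of $A\rtimes S$ arise in this way.
In particular, if every $S_\lambda$ is an M-group then so is $A\rtimes S$.
\end{lemma}

\begin{lemma}\label{hup} (Huppert; see \cite[Theorems 6.22 and 6.23]{I2}) Suppose that a solvable group $S$ has a normal subgroup $N$ such that all Sylow subgroups of $N$ are abelian and $S/N$ is nilpotent.
Then $S$ is an M-group.
\end{lemma}

\section{The Heisenberg group and its Weil representation}\label{weil}

Let $V=\F_{q^{2n}}$, let $\omega\in V^\times$ have order $p$, and set $C=\langle\omega\rangle$. By (A1) we have $V=\F_q[\omega]$, so
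\begin{equation}
\label{irr}
0\text{ and }V\text{ are the only $C$-invariant additive subgroups of }V.
\end{equation}
The field $V$ has the involution $v^*=v^{q^n}$, and $\omega^*=\omega^{-1}$ because $q^n\equiv -1\bmod p$. Choose $0\neq\va\in V$ with $\va^*=-\va$. Then
$$
f(v,w)=\tr_{V/\F_q}(\va v^* w)
$$
is a nondegenerate alternating form on $V$ that is preserved by $C$. We endow $V\oplus V$ with the nondegenerate alternating form
$$
h\big((v,w),(v',w')\big)=f(v,v')-f(w,w').
$$
The associated Heisenberg group $H$ is the set $\F_q\times(V\oplus V)$ with the product
$$
(a,x)(b,y)=(a+b+h(x,y),x+y).
$$
Note that
\begin{equation}
\label{comm}
[(a,x),(b,y)]=(2h(x,y),0).
\end{equation}
The group $C$ acts on $H$ through its diagonal action on $V\oplus V$, and we set $\Delta=H\rtimes C$. The following are normal subgroups of $\Delta$:
$$
Z=\{(a,0)\},\quad E=\{(a,(v,0))\},\quad L=\{(a,(v,v))\},\qquad a\in\F_q,\; v\in V.
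$$
Here $Z$ is central in $\Delta$ and $E$ is the Heisenberg group of $(V,f)$. The diagonal of $V\oplus V$ is its own orthogonal complement, so $L$ is abelian and equal to its centralizer in $H$.
Projection onto the second copy of $V$ gives an epimorphism
\begin{equation}
\label{bar}
\Delta\to V\rtimes C,\quad \delta\mapsto\overline{\delta},
\end{equation}
with kernel $E$.

Fix a nontrivial linear character of $Z$. There is exactly one $\theta\in\Irr(E)$ lying over it, the Schr\"odinger character, and $\theta(1)=q^n$. The Weil representation extends $\theta$ to
$E\rtimes\Sp(V)$; see \cite[Theorems 6.3 and 7.1]{CGS}, where one takes the ring $\F_q$ with the trivial involution. We let $\xi$ be the restriction of this extension to $EC$. Thus
\begin{equation}
\label{xi}
\xi\in\Irr(EC),\quad \xi_E=\theta,\quad \xi(1)=q^n.
\end{equation}
Our first result shows, in particular, that $\xi$ is primitive.

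\begin{lemma}\label{index} Let $J$ be a group having a normal $p$-subgroup $O$ such that $J/O\cong EC$. Then $J$ has no proper subgroup of index dividing $q^n$.
\end{lemma}

\begin{proof} A subgroup $I$ of such an index contains a Sylow $p$-subgroup of $J$, and hence contains $O$. We may thus assume that $J=EC$ and, after conjugation, that $C\leq I$.
By (\ref{irr}), the image of $I\cap E$ in $E/Z\cong V$ is $0$ or $V$. In the first case $[J:I]\geq q^{2n}$, which is excluded. In the second case $I$ contains $Z$ by (\ref{comm}), so $I=J$.
\end{proof}

When both copies of $V$ are present, the situation is the opposite one.

\begin{lemma}\label{double} Let $Y$ be a group having an abelian normal Sylow $q$-subgroup $Y_q$ such that $Y/Y_q$ is a $p$-group. Let $S$ be a subgroup of $\Delta\times Y$ that projects onto $\Delta$.
Then $S$ is an M-group.
\end{lemma}

\begin{proof} The subgroup $Q=S\cap(H\times Y_q)$ is a normal Sylow $q$-subgroup of $S$, with $S/Q$ a $p$-group, and $Q$ projects onto $H$. As $Y_q$ is abelian, $[Q,Q]=Z\times 1$.
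We identify this central subgroup of $S$ with $Z$.

Let $\chi\in\Irr(S)$. If $Z\leq\ker\chi$ then $\chi$ is monomial, by Lemma \ref{hup} applied to $S/Z$. Suppose that $Z\not\leq\ker\chi$. The group $B=S\cap(L\times Y_q)$ is abelian and normal in $S$,
contains $Z$, and projects onto $L$. Let $\lambda$ be a linear constituent of $\chi_B$. Then $\lambda$ is faithful on $Z$, since $|Z|=q$. Consequently, an element $(g,y)$ of $Q$ fixes $\lambda$ if and only if
$[g,L]=1$, that is, $g\in L$. Thus $S_\lambda\cap Q=B$, and $S_\lambda$ is an M-group by Lemma \ref{hup}. Since $\chi$ is induced from an irreducible character of $S_\lambda$, it is monomial.
\end{proof}

\section{A semilinear group}\label{semi}

Let $\phi$ generate the Galois group of $F/F_0$ and let $M\leq F^\times$ be the kernel of the norm map $F^\times\to F_0^\times$. If $s=|F_0|$ then
$$
|M|=1+s+\cdots+s^{q-1}.
$$
This number is odd, prime to $p$, and larger than $q$. It is congruent to $q$ modulo $q^2$, because $s\equiv 1\bmod q$ and $q$ is odd. Therefore
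$$
M=R\times\langle\zeta\rangle,
$$
where $\zeta\in F_0^\times$ has order $q$, and $R$ is a nontrivial cyclic group whose order is prime to $2pq$. We consider the following group of additive automorphisms of $F$:
$$
K=M\rtimes\langle\phi\rangle=R\rtimes P,\quad\text{where } P=\langle\zeta\rangle\times\langle\phi\rangle.
$$
The group $P$ is elementary abelian of order $q^2$. Since $M\cap F_0=\langle\zeta\rangle$, the map $r\mapsto\phi(r)/r$ is a bijection of $R$, whence
\begin{equation}
\label{derived}
[K,K]=R.
\end{equation}

\begin{lemma}\label{keep} Given any $\alpha\in F$, there is $k\in K\setminus R$ that fixes $\alpha$ and centralizes $R_\alpha$.
\end{lemma}

\begin{proof} If $\alpha=0$, take $k=\zeta$. If $\alpha\neq 0$ then $R_\alpha=1$ and $\alpha/\phi(\alpha)\in M$, so we can take $k=(\alpha/\phi(\alpha))\phi$.
\end{proof}

\begin{lemma}\label{lose} There is $\alpha\in F\setminus F_0$ such that $P_\alpha=1$.
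\end{lemma}

\begin{proof} As an $F_0$-linear map, $\phi$ is not a scalar, so some nonzero $\alpha\in F$ is not an eigenvector of $\phi$. Clearly $\alpha\notin F_0$. If $P_\alpha\neq 1$ then,
as $\zeta$ fixes no nonzero vector, $P_\alpha$ contains some $\zeta^i\phi$. This makes $\alpha$ an eigenvector of $\phi$, a contradiction.
\end{proof}

\section{The group $G$}\label{group}

Let $K$ act diagonally on $F^2$. This action commutes with the automorphism $u$ of order $p$ given by
$$
u(\alpha,\beta)=(\alpha+\beta,\beta).
$$
Hence the wreath product $(K\times\langle u\rangle)\wr\langle c\rangle$ acts on $X=(F^2)^{(p)}$, where $c$ is the cyclic shift, $(cx)_i=x_{i-1}$. Inside this wreath product we take
$$
T=\{(u^{a_0},\dots,u^{a_{p-1}})c^{\,j}\;|\; a_0+\cdots+a_{p-1}\equiv j\bmod p\}.
$$
This is a subgroup of order $p^p$. The exponent $j$ defines an epimorphism $j:T\to\Z/p\Z$, whose kernel will be denoted by $U$. If $j(t)\neq 0$ then $c^{\,j(t)}$ permutes the coordinates in a single cycle, so
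\begin{equation}
\label{power}
t^p=(u^{j(t)},\dots,u^{j(t)}),\quad t\in T\setminus U.
\end{equation}
We set
$$
\Gamma=K^{(p)}\rtimes T.
$$
Observe that $t\in T$ acts on $K^{(p)}$ as $c^{\,j(t)}$ does. In particular, $U$ centralizes $K^{(p)}$.

As $K/R\cong\F_q^2$ and $V$ has dimension $2n\geq 2$, we can fix a homomorphism $\nu$ from $K$ to the additive group of $V$ with kernel $R$. Define
$$
\rho(k_0,\dots,k_{p-1})=\sum_{i}\omega^i\nu(k_i)\in V,\qquad \rho(t)=\omega^{j(t)}\in C,\quad t\in T.
$$
Since $\rho(ckc^{-1})=\omega\rho(k)$ for $k\in K^{(p)}$, this gives a homomorphism $\rho:\Gamma\to V\rtimes C$, which is onto by (\ref{irr}). We now use (\ref{bar}) to form the fiber product
$$
G_1=\{(\delta,\gamma)\in\Delta\times\Gamma\;|\;\overline{\delta}=\rho(\gamma)\}.
$$
The projection $G_1\to\Gamma$ is onto, with kernel $E\times 1$. We regard $E$, $R^{(p)}$ and $T$ as subgroups of $G_1$ by means of $e\mapsto(e,1)$, $r\mapsto(1,r)$ and $t\mapsto(\omega^{j(t)},t)$.
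Let $Q$ be the preimage of $P^{(p)}$ in $G_1$, and let $G_2=Q\rtimes T$. Then $Q$ is a $q$-group centralized by $U$, and
$$
G_1=R^{(p)}\rtimes G_2.
$$
Moreover, $U$ is normal in $ET$ and $ET/U\cong EC$, so we may view $\xi$ as a character of $ET$.

Finally, let $G_1$ act on $X$ through $\Gamma$, let $A$ be the character group of $X$ with the induced action, and define
$$
G=A\rtimes G_1.
$$
We identify $\Irr(A)$ with $X$ as a $G_1$-set, writing $\lambda_x$ for the character that corresponds to $x\in X$. The order of $G$ is odd, namely
\begin{equation}
\label{order}
|G|=|F|^{2p}\,p^p\,q^{2n+2p+1}\,|R|^p.
\end{equation}

\section{$G$ is an M-group}\label{mono}

It costs little to treat a family of subgroups of $G$ at the same time. Set
$$
K_*=\{(k_0,\dots,k_{p-1})\in K^{(p)}\;|\;\nu(k_0)+\cdots+\nu(k_{p-1})=0\}.
$$
This is a normal subgroup of $\Gamma$ containing $R^{(p)}$. Its preimage $G_*$ in $G_1$ is normal in $G_1$ and contains $E$ and $R^{(p)}$.

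\begin{lemma}\label{key} Let $B$ be a group with $G_*\leq B\leq G_1$. Let $x\in X$, let $R_x$ be the stabilizer of $x$ in $R^{(p)}$, and let $\mu\in\Irr(R_x)$. Write $I$ for the stabilizer of $\mu$ in $B_x$.
Then the image of $I$ in $\Delta$ is either contained in $H$ or equal to $\Delta$.
\end{lemma}

\begin{proof} Suppose that the image is not contained in $H$, so that $I$ maps onto $\Delta/H\cong C$. Since $E$ acts trivially on $X$ and on $R^{(p)}$, we have $E\leq I$. Thus, by (\ref{irr}), it suffices to show that
the image of $I$ in $V\rtimes C$ contains a nonzero element of $V$.

Some $p$-element of $I$ has a nontrivial image in $C$. As $T$ is a Sylow $p$-subgroup of $G_1$, we may replace $B$, $x$ and $\mu$ by their conjugates under a suitable element of $G_1$, and assume that $I$ contains some
$t\in T\setminus U$. Then $t^p$ fixes $x$, so (\ref{power}) shows that $u$ fixes every coordinate of $x$. This means that $x_i=(\alpha_i,0)$ for all $i$. It follows that $t$ acts on $x$ as $c^{\,j(t)}$ does, and hence
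that all $\alpha_i$ are equal, say to $\alpha$. In particular, $R_x=(R_\alpha)^{(p)}$.

Choose $k\in K\setminus R$ as in Lemma \ref{keep} and set
$$
\gamma=(k,k^{-1},1,\dots,1)\in K_*.
$$
Then $\gamma$ fixes $x$ and centralizes $R_x$, so it fixes $\mu$. Therefore any preimage of $\gamma$ in $G_1$ lies in $I$. Its image in $V\rtimes C$ is
$$
\rho(\gamma)=(1-\omega)\nu(k),
$$
a nonzero element of $V$, as required.
\end{proof}

\begin{theorem}\label{mgroup} Every subgroup of $G$ containing $AG_*$ is an M-group. In particular, $G$ is an M-group.
\end{theorem}

\begin{proof} Such a subgroup has the form $A\rtimes B$, where $G_*\leq B\leq G_1$. By Lemma \ref{little}, it suffices to prove that $B_x$ is an M-group for each $x\in X$.

Keep the notation of Lemma \ref{key}. Then $R_x=B_x\cap R^{(p)}$ is an abelian normal Hall subgroup of $B_x$, since $G_1/R^{(p)}$ is a $\{p,q\}$-group. By the Schur--Zassenhaus theorem, $B_x=R_x\rtimes D$ for some $D$.
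Appealing to Lemma \ref{little} again, we are reduced to showing that $D_\mu$ is an M-group for each $\mu\in\Irr(R_x)$.

Now $D_\mu\cong I/R_x$, which is isomorphic to the image $S$ of $I$ in $\Delta\times Y$, where
$$
Y=\Gamma/R^{(p)}\cong P^{(p)}\rtimes T.
$$
If the projection of $S$ to $\Delta$ lies in $H$, then $S$ is contained in the nilpotent group $H\times P^{(p)}\times U$, and so is an M-group. Otherwise $S$ projects onto $\Delta$ by Lemma \ref{key},
and $S$ is an M-group by Lemma \ref{double}.
\end{proof}

\section{The subnormal subgroups of $G$}\label{subn}

This section is not needed for the two counterexamples. We use the following fact. Let $N$ be a subnormal subgroup of some group, and let $W\leq N$ normalize a subgroup $Y$ with $\gcd(|W|,|Y|)=1$. Then
\begin{equation}
\label{cop}
[Y,W]\leq N.
\end{equation}
Indeed, a sufficiently long commutator $[Y,W,\dots,W]$ lies in $N$ by subnormality, and it equals $[Y,W]$ by coprimeness.

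\begin{theorem}\label{sub} Every subnormal subgroup of $G$ is an M-group.
\end{theorem}

\begin{proof} Let $N$ be subnormal in $G$, and let $G_0=AR^{(p)}QU$ be the kernel of the natural map $G\to C$. The normal subgroup $AR^{(p)}$ of $G_0$ has abelian Sylow subgroups, and the corresponding quotient $Q\times U$ is nilpotent.
Hence every subgroup of $G_0$ is an M-group, by Lemma \ref{hup}. We may thus assume that $N\not\leq G_0$. By Theorem \ref{mgroup}, it suffices to show that $AG_*\leq N$.

Let $N_1$ be the image of $N$ in $G/A=G_1$. Replacing $N$ by a conjugate, we may assume that $N_1$ contains some $t\in T\setminus U$. Let $Y=R^{(p)}Q$ be the preimage of $K^{(p)}$ in $G_1$. Then $[Y,t]\leq N_1$ by (\ref{cop}).
The group $[E,t]$ maps onto $(\omega^{j(t)}-1)V=V$, so $[E,t]=E$ by (\ref{comm}). The image of $[Y,t]$ in $\Gamma$ is $[K^{(p)},t]$. Modulo this normal subgroup of $K^{(p)}$, the $p$ direct factors are identified with one another.
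As they commute, the quotient is abelian, and $(k_0,\dots,k_{p-1})$ is congruent to $(k_0\cdots k_{p-1},1,\dots,1)$. By (\ref{derived}) we get $K_*\leq[K^{(p)},t]$. Therefore $G_*\leq N_1$.

It remains to see that $A\leq N$. Since $R^{(p)}\leq N_1$, the Schur--Zassenhaus theorem gives a subgroup $W$ of $N$ that maps isomorphically onto $R^{(p)}$. As $R\neq 1$, the group $R^{(p)}$ fixes no nonzero element of $X$.
Thus $[A,W]=A$, and $A\leq N$ by (\ref{cop}).
\end{proof}

\section{A Hall subgroup of $G$}\label{hall}

The subgroup $AG_2$ is a $\{p,q\}$-group of index $|R|^p$ in $G$, so it is a Hall subgroup.

\begin{theorem}\label{nothall} The group $AG_2$ has an irreducible character of degree $q^{2p+n}$ that is not monomial.
\end{theorem}

\begin{proof} Let $\alpha$ be as in Lemma \ref{lose} and set
$$
x=\big((\alpha,0),\dots,(\alpha,0)\big)\in X.
$$
Then $T$ fixes $x$, while the stabilizer of $x$ in $P^{(p)}$ is trivial. Hence the stabilizer of $x$ in $G_2$ is $ET$, which has index $q^{2p}$. By Lemma \ref{little} and (\ref{xi}), the character
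$$
\chi=(\lambda_x\xi)^{AG_2}
$$
is irreducible of degree $q^{2p+n}$.

Suppose that $\chi$ is induced from a linear character $\sigma$ of a subgroup $J$. As $J$ has index $q^{2p+n}$, it contains the normal $p$-subgroup $A$. The character $\sigma_A$ is a constituent of $\chi_A$, so after
conjugation we may assume that $\sigma_A=\lambda_x$. Then $J$ fixes $\lambda_x$, whence $J$ is a subgroup of $AET$ of index $q^n$. This contradicts Lemma \ref{index}, since $AU$ is a normal $p$-subgroup of $AET$ with quotient $EC$.
\end{proof}

\section{A primitive inducing character}\label{prim}

Fix $\alpha\in F\setminus F_0$ and set
$$
y=\big((\alpha,1),\dots,(\alpha,1)\big)\in X,\qquad X_0=\big\{\big((a_0,0),\dots,(a_{p-1},0)\big)\;|\;a_i\in\F_p\big\}.
$$
The subgroup $X_0$ is $T$-invariant and has order $p^p$. For $t=(u^{a_0},\dots,u^{a_{p-1}})c^{\,j}\in T$ we have
\begin{equation}
\label{ty}
ty=\big((\alpha+a_0,1),\dots,(\alpha+a_{p-1},1)\big)\in y+X_0.
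\end{equation}

\begin{lemma}\label{regular} The stabilizer of $y$ in $\Gamma$ is trivial.
\end{lemma}

\begin{proof} Suppose that $kt$ fixes $y$, where $k=(k_0,\dots,k_{p-1})\in K^{(p)}$ and $t$ is as in (\ref{ty}). Each $k_i$ fixes $1\in F$, so $k_i\in\langle\phi\rangle$, and then
$$
k_i(\alpha)+a_i=\alpha.
$$
Taking the trace from $F$ to $F_0$ gives $qa_i=0$, that is, $a_i=0$. By the definition of $T$ it follows that $t=1$. Moreover, $k_i$ fixes $\alpha$, which generates $F$ over $F_0$, so $k_i=1$.
\end{proof}

Let $A_0\leq A$ be the annihilator of $X_0$. It is $T$-invariant and of index $p^p$ in $A$. By (\ref{ty}), the restriction $\lambda_0$ of $\lambda_y$ to $A_0$ is fixed by $T$, and it is also fixed by $E$, which centralizes $A$. We thus have the irreducible character
$$
\psi=\lambda_0\xi\quad\text{of the group}\quad J=A_0\rtimes ET.
$$

\begin{theorem}\label{notsuper} The character $\psi$ is primitive of degree $q^n$, and $\psi^G$ is irreducible.
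\end{theorem}

\begin{proof} We have $\psi(1)=q^n$ by (\ref{xi}). If $\psi$ is induced from a subgroup of $J$, then the index of this subgroup divides $q^n$. Since $A_0U$ is a normal $p$-subgroup of $J$ with quotient $EC$,
Lemma \ref{index} shows that $\psi$ is primitive.

By Lemma \ref{regular}, the stabilizer of $y$ in $G_1$ is $E$. Hence, by Lemma \ref{little}, the character $\lambda_y\theta$ of $A\times E$ induces to an irreducible character $\chi$ of $G$, of degree $|\Gamma|q^n$. On the other hand,
$$
[G:J]=[A:A_0]\,[\Gamma:T]=|\Gamma|,
$$
so $\psi^G(1)=\chi(1)$. Now $J\cap(A\times E)=A_0\times E$, and both $\psi$ and $\lambda_y\theta$ restrict to $\lambda_0\theta$ on this subgroup. By Mackey's formula, $\psi^G$ and $\chi$ have a common constituent.
We conclude that $\psi^G=\chi$.
\end{proof}

Putting together (\ref{order}) and Theorems \ref{mgroup}, \ref{sub}, \ref{nothall} and \ref{notsuper}, and recalling that the Hall $\{p,q\}$-subgroups of a solvable group are conjugate, we obtain our main result.

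\begin{theorem}\label{main} Let $p$ and $q$ be distinct odd primes such that $q$ has even order $2n$ modulo $p$. Then there is a group $G$ of odd order with the following properties.
\begin{enumerate}
\item $G$ and all of its subnormal subgroups are M-groups.
\item The Hall $\{p,q\}$-subgroups of $G$ are not M-groups.
\item There is a subgroup of $G$ with a primitive character of degree $q^n$ that induces irreducibly to $G$. In particular, $G$ is not a super M-group.
\end{enumerate}
\end{theorem}

\begin{note} The character $\chi=\psi^G$ is itself monomial: it is induced from $A\times E$, where $\theta$ can be induced from any maximal abelian subgroup of $E$. No such subgroup is $C$-invariant, but this is harmless because, by (\ref{power}),
no element of $T\setminus U$ fixes $y$. The subgroup $J$ trades a subgroup of index $p^p$ of $A$ for all of $T$, and this is what makes the Weil character $\xi$ appear.
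\end{note}

\section{Examples}\label{exam}

\begin{example} Let $p=7$ and $q=3$, so that $n=3$. Take $F_0=\F_7$ and $F=\F_{343}$. Then $|M|=57$, $|R|=19$ and
$$
|G|=3^{21}\cdot 7^{49}\cdot 19^7.
$$
A Hall $\{3,7\}$-subgroup of $G$ has a nonmonomial irreducible character of degree $3^{17}$, and a primitive character of degree $27$ induces irreducibly to $G$.
Three primes are necessary for the first property, since a proper Hall subgroup of a group of order $p^aq^b$ is nilpotent.
\end{example}

\begin{example} Let $p=3$ and $q=5$, so that $n=1$. Take $F_0=\F_{81}$ and $F=\F_{3^{20}}$. Then $|R|=11^2\cdot 61\cdot 1181$ and
$$
|G|=3^{123}\cdot 5^{9}\cdot|R|^3.
$$
Here $EC$ has order $375$, and the primitive inducing character has prime degree $5$.
\end{example}

\begin{example} Let $q$ be any odd prime and let $p$ be an odd prime divisor of $q^2+1$. Then $q$ has order $4$ modulo $p$. Thus, for every odd prime $q$, there is an M-group of odd order having an irreducible character
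that is induced from a primitive character of degree $q^2$.
\end{example}

\end{document}
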